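# Lifetime of Quasi-Stationary States and Transport of Rotors in the Hamiltonian Mean Field Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ fully coupled rotors drawn independently from a smooth, linearly stable, homogeneous distribution. For the exact Hamiltonian dynamics we prove that this state survives up to time $N^\beta$ for every $\beta<5/7$. The angles spread ballistically, with no anomalous exponent, up to $N^\beta$ for every $\beta<2/3$. Single momenta start to diffuse at a rate of order $1/N$, which we compute, whereas their distribution drifts at a mean rate of at most $N^{-5/3+o(1)}$. The proof combines an almost conserved quantity with Liouville's theorem.

---

Systems with long-range forces can stay away from thermal equilibrium for times that grow with the number of particles. The standard example is the Hamiltonian Mean Field (HMF) model [1]. Latora, Rapisarda and Ruffo [2] simulated it just below the critical energy. They observed a quasi-stationary state (QSS) on the continuation of the homogeneous phase, in which the variance of the angles grows as $t^\alpha$ with $\alpha\simeq1.4$. They reported that diffusion turns normal at a time $\tau_c$ equal to the relaxation time $\tau_r$, and that this time is linear in $N$.

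Later simulations showed that the diffusive behavior depends on the size and the preparation of the system [3]. Homogeneous QSS were identified with stable stationary solutions of the Vlasov equation, with a measured lifetime $N^{1.7}$ [4]. Formal kinetic theory predicts that single momenta decorrelate on the scale $N$ [5], and that their distribution evolves on the scale $N^2$ [6].

Much less has been proved. To our knowledge, the best rigorous lifetime for such states is the $N^{1/8}$ of Caglioti and Rousset [7]. The diffusion of a tagged momentum has been derived near Gibbs equilibrium, for times at most $N^{1/4}$ [8]. The scale $N$ has been reached for a truncated hierarchy [9], and for a particle in a free gas in dimension at least four [10].

This Letter establishes three results for smooth, stable, homogeneous QSS, with no closure assumption and no added noise:

1) the QSS lives at least up to $N^{5/7-o(1)}$;

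2) up to $N^{2/3-o(1)}$ every rotor keeps its initial momentum within a vanishing error, so that $\alpha=2$;

3) up to $N^{1/3-o(1)}$ the mean square change of the momenta follows the diffusion law of kinetic theory, with a rate much larger than the mean drift rate of their distribution.

We first fix the setting and state the theorems. We then compare them with earlier work and give the proofs.

With the complex magnetization $M=N^{-1}\sum_je^{i\theta_j}$, the model is
$$H=\sum_{j=1}^N\frac{p_j^2}{2}+\frac N2\left(1-|M|^2\right),\qquad \dot\theta_j=p_j,\qquad \dot p_j={\rm Im}\,(Me^{-i\theta_j}).\tag{1}$$
Its equilibrium is magnetized for $U=H/N<3/4$. We denote the flow by $\Phi_t$ and describe a configuration by its modes
$$\rho_k(t,\eta)=\frac1N\sum_je^{i(k\theta_j(t)+\eta p_j(t))},\qquad M(t)=\rho_1(t,0).$$
By (1), they obey exactly
$$(\partial_t-k\partial_\eta)\rho_k=\frac\eta2\left(M\rho_{k-1}-\bar M\rho_{k+1}\right).\tag{2}$$

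Call a real function $\psi(p)$ *admissible* if
$$\psi''(p)=c_\psi+\int w(\eta)e^{i\eta p}d\eta,\qquad |w(\eta)|\le Ce^{-\gamma|\eta|},\quad\gamma>0.$$
Examples are $p^2$ and Gaussians of any center and width.

At $t=0$ the rotors are independent, with uniform angles and a momentum density $f>0$ of finite variance. We make two assumptions.

**(A) Smoothness.** The function $\varphi=-\ln f$ is admissible, and $\hat f(\eta)=\int fe^{i\eta p}dp$ satisfies $|\hat f(\eta)|\le Ce^{-\gamma|\eta|}$.

**(B) Linear stability.** With $K(u)=u\hat f(u)/2$, the dielectric function $\varepsilon(\omega)=1-\int_0^\infty K(u)e^{-i\omega u}du$ has no zero in ${\rm Im}\,\omega\le0$.

For even, single-humped $f$, (B) is the usual criterion $1+\frac12\int f'(p)p^{-1}dp>0$ [4]. Assumption (A) holds, by analyticity in a strip, for the power laws $f\propto(1+p^2/p_0^2)^{-\mu}$ with $\mu>3/2$. It also holds for the Lynden-Bell profiles $f\propto[1+e^{\mu(p^2-p_0^2)}]^{-1}$.

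As $\mu\to\infty$ the latter tend to a water bag, for which $U=\frac12+p_0^2/6$ and $\varepsilon(0)=1-1/(2p_0^2)$. Hence (A) and (B) can be met at every $U>7/12$. This includes the energies $0.6$ and $0.69$ studied in [2].

**Theorem 1 (lifetime).** *Let $0<a\le1/7$ and $\beta<(2+a)/3$. Fix an integer $k\neq0$, a real $\eta$ and an admissible $\psi$. With probability $1-O(1/N)$, for all $0\le t\le N^\beta$,*
$$|\rho_k(t,\eta)|^2\le N^{a-1},\qquad \Big|\frac1N\sum_j\big[\psi(p_j(t))-\psi(p_j(0))\big]\Big|\le N^{a-1}.$$
*In particular, for any $\beta<5/7$, up to time $N^\beta$ one has $|M|\le N^{-3/7}$ and the kinetic temperature changes by at most $N^{-6/7}$.*

Let $\sigma^2(t)$ be the variance, over the rotors, of the unwrapped displacement $\theta_j(t)-\theta_j(0)$.

**Theorem 2 (ballistic transport).** *For $\beta<2/3$ there is $c>0$ such that, with probability $1-O(1/N)$,*
$$|p_j(t)-p_j(0)|\le N^{-c}\qquad\text{for all } j \text{ and all } 0\le t\le N^\beta .$$
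*Consequently $\sigma^2(t)/t^2$ tends in probability to the variance of $f$, uniformly on $0<t\le N^\beta$.*

**Theorem 3 (diffusion of momenta).** *For $t=N^h$ with $0<h<1/3$,*
$$\frac1N\sum_j[p_j(t)-p_j(0)]^2=\frac{\pi t}{N}\left[\int\frac{f(p)^2}{|\varepsilon(p)|^2}\,dp+o(1)\right],$$
*where $o(1)$ tends to zero in probability.*

Theorem 1 raises the proved lifetime exponent from $1/8$ to $5/7$ for these states. (Ref. [7] treats more general interactions, under different hypotheses on the data.) Theorem 2 shows that a rotor with $|p_j(0)|>N^{-c}$ never stops or turns back before $N^\beta$. Quasi-stationarity alone therefore does not produce the alternation of walks and trapping seen in [2] on this time range. Theorem 3 confirms, averaged over $f$, the diffusion coefficient $\pi f/(2N|\varepsilon|^2)$ predicted in [5]. It holds far from equilibrium and beyond $N^{1/4}$.

The theorems also separate two rates. Single momenta diffuse at a rate of order $1/N$. By Theorem 1 with small $a$, their distribution drifts at a mean rate of at most $N^{-5/3+o(1)}$ over a time $N^{2/3}$. This excludes a relaxation that is a function of $t/N$ with nonzero initial slope.

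Several ingredients of the proof have precedents. The Volterra equation along free trajectories is standard in Landau damping [11]. Lemma 5 is a pathwise form of the known vanishing of two-body collisions in one dimension [5,6]. The time $N^{1/3}$, at which trajectories stop being straight, is discussed in [10]. Likelihood ratios with respect to a product law are used on fixed time intervals in [12]. Our iteration adapts Bourgain's invariant-measure argument [13] to a measure that is not invariant.

The idea is the following. Put $S=\sum_j\varphi(p_j)$, so that the initial law has density $(2\pi)^{-N}e^{-S}$. Since $\Phi_t$ preserves volume, every function $X\ge0$ satisfies
$$\mathbb E\big[\mathbf 1_{S(t)\le S(0)+r}\;X\circ\Phi_t\big]\le e^{r}\,\mathbb E X.\tag{3}$$
An event of probability $e^{-q}$ thus remains unlikely as long as $S$ has grown by less than $q/2$. We show that, outside such an event, a corrected version of $S$ changes by $O(\sqrt{qT/N})$ in a time $T$. This can be repeated up to time $\sqrt{NqT}$. The estimate needs $qT^3\ll N$ and $q^2\le T$, and the best choice, $q\approx N^{1/7}$ and $T\approx N^{2/7}$, gives $N^{5/7}$.

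Fix $g,h>0$ with $2g<h$ and $g+3h<1$. Let $q$ be any even integer in $[N^{g/2},N^g]$, and set
$$T=N^h,\qquad r=q\lceil\ln N\rceil,\qquad R=\ln^2N,\qquad A=\frac T{\sqrt N},\qquad \delta^2=\frac{rT^3}N .$$
Then $q^2\le T$, and $\delta$ is bounded by a negative power of $N$. Throughout, $N$ is large and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$. The positive constants $C,\gamma$ may change from line to line. They never depend on $N$, on $q$, or on the order of a cumulant.

We begin by expanding the motion on $[0,T]$. Define
$$x_k(t,\eta)=\sqrt N\,\big[\rho_k(t,\eta-kt)-\mathbf 1_{k=0}\hat f(\eta)\big],\qquad \xi=x(0).$$
Equation (2) becomes
$$\partial_tx_k(\eta)=\mathbf 1_{|k|=1}\,kK(\eta-kt)\,x_k(kt)+\frac1{\sqrt N}\sum_{\nu=\pm1}\nu\,\frac{\eta-kt}{2}\,x_\nu(\nu t)\,x_{k-\nu}(\eta-\nu t).\tag{4}$$

Let $\Gamma$ solve $\Gamma=K+K*\Gamma$ on $[0,\infty)$. The Paley–Wiener theorem [14] states that an integrable kernel has an integrable resolvent if one minus its Laplace transform has no zero in the closed right half-plane. By (A) and (B), it applies to $e^{\gamma u}K(u)$ for small $\gamma$. The equation for $\Gamma$ then gives $|\Gamma(u)|\le Ce^{-\gamma u}$.

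The propagator $\Lambda_{t,s}$ of the linear part of (4) is the identity for $|k|\ne1$. For $k=1$ it is
$$(\Lambda_{t,s}y)_1(\eta)=y_1(\eta)+\int_s^tK(\eta-u)\Big[y_1(u)+\int_s^u\Gamma(u-v)y_1(v)\,dv\Big]du,$$
and for $k=-1$ it has the reflected conjugate kernel. Its kernel is therefore dominated by convolution with $C\lambda$, where
$$\lambda(du)=\delta_0(du)+e^{-\gamma|u|}du$$
and $\delta_0$ is the unit mass at zero.

Let $\mathcal P_n(k,\eta)$ be the class of functionals
$$F[y]=\sum_{k_0+\dots+k_n=k}\int W_{k_0\dots k_n}(d\eta_0\cdots d\eta_n)\prod_{i=0}^ny_{k_i}(\eta_i)$$
with $|k_i|\le C$ and $|\eta_i|\le CT$, whose kernels satisfy
$$|W|\le CT^n\,\lambda(du)\,d\eta_1\cdots d\eta_n,\qquad u=\eta_0+\dots+\eta_n-\eta.\tag{5}$$
The measure on the right is symmetric in $\eta_0,\dots,\eta_n$. Since $\overline{\xi_k(\eta)}=\xi_{-k}(-\eta)$, conjugating $F[\xi]$ simply reverses the signs of $k$ and $\eta$.

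Let $D_s$ act on functionals by the Leibniz rule, with
$$D_s\,y_k(\eta)=\sum_\nu\nu\,\frac{\eta-ks}2\,y_\nu(\nu s)\,y_{k-\nu}(\eta-\nu s).$$
For $0\le s\le t\le T$, $|k|\le C$ and $|\eta|\le CT$, define
$$F_0^s[y]=(\Lambda_{t,s}y)_k(\eta),\qquad F_{n+1}^s[y]=\int_s^t(D_vF_n^v)[\Lambda_{v,s}y]\,dv .$$

**Lemma 1.** *Fix $n_*$. For $n\le n_*$ one has $F_n^s\in\mathcal P_n(k,\eta)$, uniformly in $s,t,\eta$, and*
$$x_k(t,\eta)=\sum_{n=0}^{n_*}N^{-n/2}F_n^0[\xi]+N^{-(n_*+1)/2}\int_0^t(D_sF^s_{n_*})[x(s)]\,ds.\tag{6}$$

*Proof.* By (4), with $F_{-1}=0$,
$$\frac d{ds}F_n^s[x(s)]=N^{-1/2}(D_sF_n^s)[x(s)]-(D_sF_{n-1}^s)[x(s)].$$
Multiplying by $N^{-n/2}$, summing over $n$ and integrating over $s$ gives (6).

The bound (5) follows by induction. The operator $D_v$ splits one argument $\eta_i$ into $\eta_i-\nu v$ and $\nu v$. This preserves the sum of the arguments and costs a factor $CT$. Integration over $v$ supplies Lebesgue measure for the new argument. Composition with $\Lambda_{v,s}$ convolves the dominating measure with $C\lambda$ in each argument, which only changes $C$ and $\gamma$. Each step enlarges the range of the arguments by at most $T$. ∎

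To estimate these polynomials we use joint cumulants $\kappa$ and four facts.

**(F1)** A joint cumulant of products equals a sum over the partitions of all the factors whose blocks connect the products. Each partition contributes the product of the cumulants of its blocks [15].

**(F2)** The sum of $\prod_B|B|!$ over the partitions of $\ell$ objects into $b$ blocks $B$ is $\frac{\ell!}{b!}\binom{\ell-1}{b-1}\le2^\ell\ell^{\ell-b}$.

**(F3)** Let $l_B$ be affine forms on $\mathbb R^n$ whose linear parts have integer coefficients and rank $\varrho$. The integral of $\prod_Be^{-\gamma|l_B|}$ over a cube of side $CT$ is at most $C^nT^{n-\varrho}$. To see this, change variables using a nonzero minor of size $\varrho$, whose modulus is at least 1.

**(F4)** Let $q'$ be even. If all joint cumulants of $Z,\bar Z$ of order $m\le q'$ are bounded by $m!\,q'(Z_0/q')^m$, then $\|Z\|_{q'}\le2eZ_0$. Indeed, the moment-cumulant formula gives $\mathbb E|Z|^{q'}\le q'!\,\zeta^{-q'}\exp[q'\sum_{m\ge1}(Z_0\zeta/q')^m]$, and we take $\zeta=q'/(2Z_0)$.

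**Lemma 2.** *For $i=1,\dots,j$, with $j\le r$, let $X_i=N^{-n_i/2}F_i[\xi]$, where $F_i\in\mathcal P_{n_i}(k_i,\eta_i)$ and $n_i\le n_*$. Put $n=\sum n_i$. Then*
$$|\kappa(X_1,\dots,X_j)|\le C^jj!\,A^{j-2}\,\delta^{\max(0,\,n-j+2)}\;\mathbf 1_{\sum k_i=0}\;e^{-\gamma|\sum\eta_i|}.\tag{7}$$

*Proof.* For a block $B$ of factors $\xi$, write $k(B)$ and $\eta(B)$ for the sums of their indices and of their arguments. The $\xi$ are centered, normalized sums over independent rotors, and the one-rotor moments are $\mathbf 1_{k=0}\hat f(\eta)$. Expressing cumulants through moments gives
$$|\kappa(B)|\le C^{|B|}|B|!\,N^{1-|B|/2}\,\mathbf 1_{k(B)=0}\,e^{-\gamma|\eta(B)|},$$
and $\kappa(B)=0$ if $|B|=1$.

Apply (F1) to the $\ell=n+j$ factors, and consider a connecting partition with $b\le\ell/2$ blocks. Freeze the $j$ variables $u_i$ of (5), which leaves $n$ Lebesgue variables. A combination $\sum_Bc_B\eta(B)$ is independent of these variables exactly when $c_B$ takes a single value on the factors of each $F_i$. By connectedness all the $c_B$ are then equal. The forms $\eta(B)$ thus have rank $b-1$, and in particular $L=n+1-b\ge0$.

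We have $\sum_B\eta(B)=\sum_i(\eta_i+u_i)$. Half of the exponential decay therefore yields the last factor of (7), after integration over the $u_i$. By (F3), the other half yields $C^nT^{n-b+1}$.

Including the factor $T^n$ from (5) and using (F2), the partitions with $b$ blocks contribute a prefactor of at most $C^j$ times
$$j^{\ell-b}N^{b-n-j/2}T^{2n-b+1}=j^{j-1}A^{j-2}\Big(\frac{jT^3}N\Big)^{L}T^{-(\ell-2b)} .$$
Finally, $jT^3/N\le\delta^2$ and $2L=n-j+2+(\ell-2b)\ge n-j+2$. Summing over $b$ proves (7). ∎

From now on $k$ ranges over a fixed finite set of nonzero integers containing $\pm1$ and $\pm2$, and $|\eta|\le T$. Let $Y_k(t,\eta)$ be the finite sum in (6) for $x_k(t,\eta+kt)=\sqrt N\rho_k(t,\eta)$. By Lemma 2, the $Y$ are centered and
$$|\kappa(Y_{k_1}(t_1,\eta_1),\dots,Y_{k_j}(t_j,\eta_j))|\le C^jj!\,A^{j-2}\,\mathbf 1_{\sum k_i=0}\,e^{-\gamma|\sum(k_it_i+\eta_i)|}.\tag{8}$$
Let $\tau$ be the largest $t\le T$ such that $S(s)\le S(0)+r$ on $[0,t]$.

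**Lemma 3.** *For a sufficiently large fixed $n_*$,*
$$\big\|\mathbf 1_{t\le\tau}\,[\sqrt N\rho_k(t,\eta)-Y_k(t,\eta)]\big\|_r\le N^{-10}.$$

*Proof.* We have $x_k(s,\eta)=\xi_k(\eta-ks)\circ\Phi_s$. Also, $N^{-1/2}x_\nu(s,\nu s)$ equals $M(s)$ or $\bar M(s)$, and so has modulus at most 1. The remainder in (6) is therefore bounded by
$$T\sum_\nu\int_0^t|X_{s,\nu}|\circ\Phi_s\,ds,$$
where each $X_{s,\nu}$ has the form $N^{-n_*/2}F[\xi]$ with $F$ in a class $\mathcal P_{n_*}$.

By (7), the cumulants of $X_{s,\nu}$ of order $j\le r$ are at most $j!\,(CN\delta^{n_*-1})^j$. By (F4), $\|X_{s,\nu}\|_r\le CrN\delta^{n_*-1}$. By (3), composing with $\Phi_s$ on the event $s\le\tau$ increases this norm by a factor of at most $e$. The remainder thus has norm at most $CT^2rN\delta^{n_*-1}$, which is below $N^{-10}$ for large $n_*$. ∎

The next lemma shows that time integrals fluctuate like Gaussian variables, down to probabilities $e^{-q}$.

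**Lemma 4.** *Let $I$ be an interval, and let all time arguments lie in $[0,T]$. Then, for real $\omega$,*
$$\|Y_k(t,\eta)\|_{4q}\le C\sqrt q,\qquad \|Y_k(t,\eta)\|_4\le C,\qquad \Big\|\int_IY_1(t,0)e^{-i\omega t}dt\Big\|_q\le C\sqrt{qT}.\tag{9}$$
*Moreover, let $Z=\int_I\prod_{i=1}^dY_{k_i}(t+s_i,\eta_i)\,dt$, with $d\in\{2,3\}$ and $\sum k_i=0$. Uniformly in the $s_i$ and $\eta_i$,*
$$|\mathbb EZ|\le CTA^{d-2},\qquad \|Z-\mathbb EZ\|_q\le C\sqrt{qT}.\tag{10}$$

*Proof.* The first two bounds follow from (8), (F4) and $A\le r^{-1/2}$. The bound on $\mathbb EZ$ follows from (8), since the mean of a product of two or three centered variables is their cumulant. For the two remaining bounds, (F4) shows that it suffices to prove
$$|\kappa_m|\le C^mm!\,T\,(T/q)^{(m-2)/2},\qquad 2\le m\le q,\tag{11}$$
for the cumulants of order $m$. For the integral in (9), Eq. (8) gives $|\kappa_m|\le C^mm!\,A^{m-2}T^{m-1}$. This implies (11), because $AT\le\sqrt{T/q}$.

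For $Z$, apply (F1) to $m$ copies of the integrand or its conjugate, at times $t_1,\dots,t_m$. A contributing partition has $b\le dm/2$ blocks, each of total index zero. Form the connected bipartite graph whose vertices are the $m$ copies $v$ and the $b$ blocks $B$. Its $dm$ edges $i$ are the factors $Y$, each joining its copy $v(i)$ to its block $B(i)$.

By (8), block $B$ decays exponentially in $\sum_v\mathsf K_{Bv}t_v+{\rm const}$, where $\mathsf K_{Bv}$ is the sum of $k_i$ over the edges joining $B$ to $v$. We need a lower bound on the rank $\varrho$ of the matrix $\mathsf K$.

The functions on edges that sum to zero at every vertex form the cycle space of the graph, of dimension $dm-m-b+1$. A vector $(t_v)\in\ker\mathsf K$ gives such a function, $i\mapsto k_it_{v(i)}$. So does a vector $(c_B)\in\ker\mathsf K^{\sf T}$, through $i\mapsto k_ic_{B(i)}$. Both maps are injective, since $k_i\ne0$. A common image requires $t_{v(i)}=c_{B(i)}$ on every edge, so by connectedness the two images meet in dimension one. Hence
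$$(m-\varrho)+(b-\varrho)-1\le dm-m-b+1,$$
that is, $m-\varrho\le dm/2-b+1$.

Now (8), (F2) and (F3) give
$$|\kappa_m|\le C^m\sum_bm^{dm-b}A^{dm-2b}T^{dm/2-b+1}=C^m\,T\,m^{dm/2}\sum_b\Big(\frac{mT^3}{N}\Big)^{dm/2-b}.$$
This is at most $C^mTm^{3m/2}$, and hence at most $C^mm!\,Tq^{(m-2)/2}$. Since $q\le T/q$, (11) follows. ∎

We turn to the almost conserved quantity. By (2), $\partial_t\rho_0$ is quadratic in the small modes. The following identity shows that this quadratic term is a time derivative, up to cubic and quartic terms.

**Lemma 5.** *On every trajectory, $\partial_t\rho_0(t,\eta)=\partial_tJ_2+J_3+J_4$, where*
$$J_2=-\frac\eta2\int_0^\eta M(t+s)\bar M(t+s-\eta)\,ds+\frac\eta4\int_0^\eta ds\,(\eta-s)\int_{t-s}^t\bar M(u)M(u+s)\rho_0(u,\eta-s)\,du,$$
$$J_3=\frac\eta4\int_0^\eta(\eta-s)\big[M(t)M(t-s)\rho_{-2}(t-s,\eta-s)-\bar M(t)\bar M(t+s)\rho_2(t+s,\eta-s)\big]ds,$$
$$J_4=\frac\eta4\int_0^\eta(\eta-s)\,\bar M(t)M(t+s)\big[\rho_0(t+s,\eta-s)-\rho_0(t,\eta-s)\big]ds .$$

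*Proof.* Integrating (2) along its characteristics for $k=\pm1$ gives
$$\rho_1(t,\eta)=M(t+\eta)-\int_0^\eta\frac{\eta-s}2\,(M\rho_0-\bar M\rho_2)(t+s,\eta-s)\,ds,$$
$$\rho_{-1}(t,\eta)=\bar M(t-\eta)-\int_0^\eta\frac{\eta-s}2\,(\bar M\rho_0-M\rho_{-2})(t-s,\eta-s)\,ds .$$
Insert these into $\partial_t\rho_0=\frac\eta2(M\rho_{-1}-\bar M\rho_1)$. The terms without an integral form the derivative of the first part of $J_2$. The terms with $\rho_{\pm2}$ form $J_3$. The terms with $\rho_0$ equal the derivative of the second part of $J_2$, plus $J_4$. ∎

For admissible $\psi$, let $\Psi=\sum_j\psi(p_j)$. Conservation of momentum and energy gives
$$\dot\Psi=\frac{c_\psi N}2\frac{d|M|^2}{dt}-N\int\frac{w(\eta)}{\eta^2}\,\partial_t\rho_0\,d\eta.\tag{12}$$
Define
$$Q=\Psi+G,\qquad G=-\frac{c_\psi N}2|M|^2+N\int_{|\eta|\le R}\frac{w(\eta)}{\eta^2}J_2\,d\eta .$$
A point of phase space determines its whole trajectory, so $Q$ and $G$ are functions on phase space. They do not depend on $q$. Since $|\partial_t\rho_0|\le|\eta|$, the range $|\eta|>R$ contributes $O(N^{-10})$ to (12). Therefore
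$$\dot Q=-N\int_{|\eta|\le R}\frac{w(\eta)}{\eta^2}(J_3+J_4)\,d\eta+O(N^{-10}).\tag{13}$$
Using $|\rho_0|\le1$ and the Cauchy–Schwarz inequality in $J_2$, we also have
$$|G(t)|\le CN\max_{|s-t|\le R}|M(s)|^2,\qquad \int_R^{T-R}|G|\,dt\le CN\int_0^T|M|^2dt.\tag{14}$$

**Proposition.** *Fix $k\ne0$, $\eta$ and an admissible $\psi$. There is a set $\mathcal E_q$ of probability at most $N^Ce^{-q}$ with the following property. For every starting point outside $\mathcal E_q$ with $\max_j|p_j|\le2N$, and for both $\psi$ and $\varphi$:*

(i) $N|M(t)|^2+N|\rho_k(t,\eta)|^2+|\Psi(t)-\Psi(0)|\le Cq$ *on* $[0,T]$;

(ii) $|Q(t)-Q(R)|\le C\sqrt{qT/N}$ *on* $[R,T-R]$;

(iii) $N\int_0^T|M|^2dt\le CT$;

(iv) $\big|\int_0^tM(s)e^{-i\omega s}ds\big|\le C\sqrt{qT/N}$ *for* $0\le t\le T$ *and* $|\omega|\le2N$.

*Proof.* We first prove these bounds in the norm $\|\cdot\|_q$ at fixed $t$ and $\omega$. We insert the indicator of $t\le\tau$ in (i), and that of $\tau=T$ in the others. By Lemma 3, (9) and Hölder's inequality, we may replace each $\sqrt N\rho_k$, $k\neq0$, by $Y_k$ in products of up to four factors, with negligible error.

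Then (iv) and the first two terms of (i) follow from (9). Bound (iii) follows from (10) with $d=2$.

For (ii), use (13). By (10) with $d=3$, the term $J_3$ contributes at most
$$CN^{-1/2}\big(\sqrt{qT}+TA\big)\le C\sqrt{qT/N}.$$
In $J_4$, write the difference of $\rho_0$ as a time integral of (2). This gives $\|J_4\|_q\le C|\eta|^5q^2/N^2$. So $J_4$ contributes at most $CTq^2/N$, which is at most $C\sqrt{qT/N}$ because $q^3T\le N$.

For the last term of (i), integrate (12). For each integration variable $|\eta|\le R$, use Lemma 5 on $[|\eta|,t-|\eta|]$ if this interval is nonempty, and use (2) on the rest of $[0,t]$. Only times in $[0,t]$ then occur. The rest has length at most $2|\eta|$, so it changes $\rho_0$ by at most $C\eta^2q/N$ in norm. The boundary terms $J_2$ have norm at most $C(\eta^2+\eta^4)q/N$. The terms $J_3$ and $J_4$ are bounded as in (ii). The total is at most $Cq$.

Now apply $\mathbb P(|X|>e\|X\|_q)\le e^{-q}$ on a grid of mesh $N^{-3}$ in $t$ and $\omega$, and let $\mathcal E_q$ be the union of the exceptional events. Since $|\dot p_j|\le1$, all momenta stay below $3N$. All the quantities involved then have Lipschitz constants $O(N^2)$, so the bounds extend from the grid with error $O(1/N)$.

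In particular, (i) holds on $[0,\tau]$ and gives $S(\tau)-S(0)\le Cq<r$. This forces $\tau=T$, so all the indicators equal 1. ∎

*Proof of Theorem 1.* Choose $g<a$ close to $a$, and $h<(1-g)/3$ close to $(1-g)/3$, so that $2g<h$ and $\beta<(1+g+h)/2$. Let $q$ and $q_0$ be the largest and the smallest even integers in $[N^{g/2},N^g]$. For an initial point $z$, set
$$\mathcal T=\{t\in[0,N]:\ S(t)\le S(0)+q/2,\ \ \Phi_tz\in\mathcal E_q\}.$$
By (3), the expected length of $\mathcal T$ is at most $N^Ce^{-q/2}$. By Markov's and Chebyshev's inequalities, with probability $1-O(1/N)$,
$$|\mathcal T|<1,\qquad z\notin\mathcal E_q\cup\mathcal E_{q_0},\qquad \max_j|p_j(0)|\le N.$$
Fix such a $z$. Its momenta stay below $2N$ up to time $N$.

We construct times $0=t_0<t_1<\dots$ with $T/4\le t_{i+1}-t_i\le T/2$ and $\Phi_{t_i}z\notin\mathcal E_q$. Suppose that $t_0,\dots,t_i\le N^\beta$ have been found. The Proposition applies from each of them. The intervals $[t_l+R,t_l+T-R]$ overlap, so (ii) gives
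$$|Q(t)-Q(R)|\le C\Big(1+\frac{N^\beta}T\Big)\sqrt{\frac{qT}N}=o(q),\qquad R\le t\le t_i+T-R.\tag{15}$$
Since $z\notin\mathcal E_{q_0}$, (i) and (14) give
$$|Q(R)-\Psi(0)|\le Cq_0=o(q).\tag{16}$$

Apply these bounds to $\varphi$, for which $\Psi=S$. By (iii) and (14), $|G|\le C$ on at least half of $[t_i+T/4,t_i+T/2]$. At those times, (15) and (16) give $S(t)-S(0)=o(q)$. Since $|\mathcal T|<1$, one of them satisfies $\Phi_tz\notin\mathcal E_q$, and we take it as $t_{i+1}$.

The windows $[t_i,t_i+T]$ therefore cover $[0,N^\beta]$, and (i) gives $N|\rho_k|^2\le Cq$ throughout. For $\psi$ and $i\ge1$, (14) applied in the preceding window gives $|G(t_i)|\le Cq$. Together with (15), (16) and (i), this yields $|\Psi(t)-\Psi(0)|\le Cq$ on $[0,N^\beta]$. Finally, $Cq\le N^a$. ∎

*Proof of Theorem 2.* Take $g$ small and $h$ close to $1/3$, so that $\beta<(1+h-g)/2$. The windows just constructed again cover $[0,N^\beta]$.

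Put the time origin at the start of a window. For one rotor, set
$$\Delta(t)=p_j(t)-p_j(0),\qquad \chi(t)=\int_0^t\Delta\,ds,\qquad V_j(t)=\int_0^tM(s)e^{-ip_j(0)s}ds.$$
By (1), $\Delta(t)={\rm Im}\,[e^{-i\theta_j(0)}\int_0^te^{-i\chi}\dot V_j\,ds]$. Integration by parts gives
$$\big|\Delta(t)-{\rm Im}\,[e^{-i\theta_j(0)}V_j(t)]\big|\le2T\max|V_j|\,\max|\Delta|.\tag{17}$$
By (iv), $T\max|V_j|\le C\delta\to0$. Hence $\max|\Delta|\le C\sqrt{qT/N}$.

Summing over the windows bounds the total change of $p_j$ by $C(1+N^\beta/T)\sqrt{qT/N}\le N^{-c}$. Thus $|\theta_j(t)-\theta_j(0)-p_j(0)t|\le N^{-c}t$ for every $j$. The law of large numbers for the $p_j(0)$ gives the statement on $\sigma^2$. ∎

*Proof of Theorem 3.* Take $T=t=N^h$, and choose $g$ with $2g<h$ and $2g+3h<1$. With probability tending to 1, we have $\tau=T$, and the right side of (17) is $O(qT^2/N)=o(\sqrt{T/N})$ for all $j$. It therefore suffices to evaluate $\sum_j({\rm Im}\,[e^{-i\theta_j(0)}V_j(T)])^2$ up to $o(T)$.

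Write $Y(s)=Y_1(s,0)$. By Lemma 3, this sum equals, up to a negligible error,
$$\frac12{\rm Re}\int_0^T\!\!\int_0^T\big[Y(s)\bar Y(s')\rho_0(0,s'-s)-Y(s)Y(s')\rho_{-2}(0,-s-s')\big]ds\,ds'.$$
The initial modes differ from their means by at most $N^{-1/2}$ in $\|\cdot\|_2$, and $\|Y\|_4\le C$. Replacing the modes by their means thus costs $O(T^2/\sqrt N)=o(T)$ in expectation. What remains is
$$\frac12\iint Y(s)\bar Y(s')\,\hat f(s'-s)\,ds\,ds'.$$
By (10), applied at each fixed $s'-s$, this differs from its mean by $O(\sqrt{qT})=o(T)$.

By Lemma 2 with $j=2$, the terms of $Y$ with $n\ge1$ are $O(\delta)$ in $\|\cdot\|_2$. The term $n=0$ is
$$N^{-1/2}\sum_je^{i\theta_j(0)+ip_j(0)s}\Big[1+\int_0^s\Gamma(u)e^{-ip_j(0)u}du\Big],$$
and the bracket equals $1/\varepsilon(p_j(0))+O(e^{-\gamma s})$. Hence
$$\mathbb E\,Y(s)\bar Y(s')=\int\frac{f(p)}{|\varepsilon(p)|^2}\,e^{ip(s-s')}dp+O(\delta+e^{-\gamma s}+e^{-\gamma s'}).$$
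Since $\int\hat f(u)e^{-ipu}du=2\pi f(p)$, the mean is $\pi T\int f^2|\varepsilon|^{-2}dp+o(T)$. ∎

To summarize, smooth stable homogeneous states of the HMF model persist under the exact dynamics for at least $N^{5/7-o(1)}$. Their angles spread ballistically for at least $N^{2/3-o(1)}$. Their momenta begin to diffuse much faster than their distribution drifts.

These lower bounds remain below the scales $\tau_c\sim N$ and $\tau_r\sim N^2$ predicted by kinetic theory, and we have not proved the crossover to normal diffusion itself. The theorems concern states prepared homogeneous, with a smooth positive profile. They do not cover the violent relaxation from the fully magnetized water bag used in [2], and so they do not contradict the exponents measured there at $N\le2000$.
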